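\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Var}{Var}
\newcommand{\diff}{\,\mathrm{d}}

\title{Sharp rumor spreading times on the Barab\'asi--Albert graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
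In the push--pull protocol, each vertex of a graph repeatedly calls a random neighbor, and a rumor crosses every call in both directions.
Doerr, Fouz and Friedrich proved in 2012 that the asynchronous protocol informs most of the Barab\'asi--Albert graph in time $O(\sqrt{\log n})$.
We show that this order is correct and find the constant. With $m\ge2$ edges per new vertex, the time is $2\sqrt{(\log n)/\kappa}+O_\P(\log\log n)$, where $\kappa=\frac{m^2-1}{2}\sum_{d\ge m}d^{-3}$.
The synchronous protocol needs $\frac2\kappa\li(\kappa\log n)+O_\P(\sqrt{\log n})$ rounds, which is asymptotically twice the diameter.
The proofs adapt the barrier and the time-inhomogeneous tilting used by Pain and S\'enizergues for the height of weighted recursive trees.
\end{abstract}

\section{Introduction}

Randomized rumor spreading is a basic way to broadcast information in a network, see for example \cite{demers,karp,boyd}.
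Its behavior on the preferential attachment graph of Barab\'asi and Albert \cite{BA} has been proposed as an explanation for the speed at which news travels in social networks \cite{CLP,DFF11,DFF12}.
On that graph the rumor is carried by an alternation of vertices of large and small degree, and it accelerates as it finds larger and larger hubs.
The known estimates do not capture this acceleration precisely. In this paper we do so, and we deduce the time needed to inform any fixed proportion of the vertices.

\subsection{Presentation of the model}

\paragraph{Definition of the graph.}
We use the version of the model given by Bollob\'as and Riordan \cite{BR}.
Fix $m\ge2$. Vertices $1,\dots,mn$ arrive in turn, and vertex $j$ sends one edge. This edge goes to a vertex $i<j$ with probability $\deg(i)/(2j-1)$, where $\deg(i)$ is the current degree, and it is a loop with probability $1/(2j-1)$.
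Merging consecutive blocks of $m$ vertices gives a multigraph $G_n$ on $[n]=\{1,\dots,n\}$.
From now on $\deg(v)$ is the number of half-edges at $v$ in $G_n$.

\paragraph{The two protocols.}
A vertex makes a \emph{call} by choosing one of its half-edges uniformly at random. If one endpoint of the chosen edge knows the rumor, then the other one learns it.
In the \emph{asynchronous} protocol, the vertices make their calls at the times of independent Poisson processes of rate $1$.
In the \emph{synchronous} protocol, every vertex makes one call in each round $1,2,\dots$, and a call carries only what was known before that round.
If $u$ alone knows the rumor at time $0$, we write $T_n(u,v)$ for the time at which $v$ learns it, and $\sigma_n(u,y)$ for the first time at which at least $yn$ vertices know it.

\paragraph{Objective of the paper.}
The diameter of $G_n$ is asymptotic to $\log n/\log\log n$ \cite{BR}.
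Chierichetti, Lattanzi and Panconesi \cite{CLP} showed that the synchronous protocol informs every vertex within $O(\log^2n)$ rounds.
Doerr, Fouz and Friedrich \cite{DFF11} improved this to $\Theta(\log n)$, and to $\Theta(\log n/\log\log n)$ when vertices avoid repeating their latest call.
They then proved in \cite{DFF12} that the asynchronous protocol informs all but $o(n)$ vertices in time $O(\sqrt{\log n})$.
For Chung--Lu graphs, Fountoulakis, Panagiotou and Sauerwald \cite{FPS} showed that the asynchronous time to inform most vertices is bounded when the degree exponent lies in $(2,3)$, while logarithmic time is needed above $3$. The graph $G_n$ has the critical exponent $3$.

To our knowledge, no lower bound matching \cite{DFF12} has been proved, and the leading constant is not known for either protocol.
We settle both questions for the time needed to inform a proportion $y\in(0,1)$ of the graph. We do not study the time at which the very last vertex is informed.
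The answers involve the constant
\begin{equation}\label{eq:kappa}
\kappa\coloneqq\frac{m^2-1}{2}\sum_{d\ge m}\frac1{d^3}.
\end{equation}

\paragraph{Notation.}
The vertices $o,o'$ are uniform in $[n]$, independent of each other and of everything else.
We write $X_n=O_\P(x_n)$ if $\lim_{C\to\infty}\limsup_n\P(|X_n|>Cx_n)=0$, and w.h.p.\ means with probability tending to $1$.
The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The value of $C$ may differ between occurrences.
Intervals of vertices contain integers only, and $\li(x)=\int_2^x\diff t/\log t$.

\subsection{Asynchronous protocol}

\begin{theorem}\label{thm:async}
Let $m\ge2$ and $y\in(0,1)$. For the asynchronous protocol, both $T_n(o,o')$ and $\sigma_n(o,y)$ are equal to
\[
2\sqrt{\frac{\log n}{\kappa}}+O_\P(\log\log n).
\]
Both $T_n(1,o')$ and $\sigma_n(1,y)$ are equal to $\sqrt{(\log n)/\kappa}+O_\P(\log\log n)$.
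\end{theorem}

\paragraph{Examples.}
The leading constant $2/\sqrt\kappa$ is about $3.633$ for $m=2$, $3.602$ for $m=3$ and $3.651$ for $m=4$, and it tends to $4$ as $m\to\infty$.
So adding edges can slow the rumor down, because a vertex of larger degree takes longer to call a given hub.

\subsection{Synchronous protocol}

\begin{theorem}\label{thm:sync}
Let $m\ge2$ and $y\in(0,1)$. For the synchronous protocol, both $T_n(o,o')$ and $\sigma_n(o,y)$ are equal to
\[
\frac2\kappa\li(\kappa\log n)+O_\P\bigl(\sqrt{\log n}\bigr).
\]
Both $T_n(1,o')$ and $\sigma_n(1,y)$ are equal to $\frac1\kappa\li(\kappa\log n)+O_\P(\sqrt{\log n})$.
\end{theorem}

\begin{remark}
The error term is smaller than every term in the expansion of $\li$. The first two terms are
\[
T_n(o,o')=\frac{2\log n}{\log\log n}+\frac{2(1-\log\kappa)\log n}{(\log\log n)^2}+O_\P\Bigl(\frac{\log n}{(\log\log n)^3}\Bigr).
\]
Thus the protocol takes asymptotically twice as many rounds as the diameter. A bounded memory of past calls cannot remove this factor $2$, see Remark~\ref{rem:memory}.
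\end{remark}

\subsection{Link with weighted recursive trees}

This subsection is heuristic and is not used in the proofs.
Conditionally on suitable weights, $G_n$ is essentially a superposition of $m$ weighted recursive trees.
Pain and S\'enizergues \cite{PS} found the height of such trees in regimes where a plain first moment gives a wrong answer.
They impose a barrier that ties the labels along a path to the number of steps taken, and they tilt the path by a parameter that changes along the barrier.
The barrier is placed where the expected number of crossings becomes summable. Slightly on the other side, a second moment gives the matching bound, once the process starts from a heavy root.

We apply this idea to the paths followed by the rumor. Suppose that only the vertices with labels at least $ne^{-L}$ may be used.
A hub passes on the rumor through a young neighbor of small degree, which calls the hub and then calls another hub. This mechanism is central to \cite{DFF11,DFF12,FPS}.
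The sum over the young neighbor converges, and the sum over the next hub is proportional to $L$. Altogether, two calls contribute a factor $\kappa L$.
Hence, with $\theta=\sqrt{\kappa L}$, the informed set grows by a factor $e^\theta$ per unit of time in the asynchronous protocol, and by a factor $1+\theta$ in the synchronous one.

On the other hand, a hub with label $ne^{-L}$ is first met when about $e^{L/2}$ vertices are informed.
In the asynchronous case the barrier should therefore solve $L'(t)=2\sqrt{\kappa L(t)}$, and it reaches $\log n$ at time $\sqrt{(\log n)/\kappa}$.
The way from the oldest vertices to the target takes as long, by time reversal.
Ignoring the barrier amounts to using the rate $\sqrt{\kappa\log n}$ throughout, and predicts only half of the true time.

Several other ingredients come from the study of graph distances.
Truncated path counting with two barriers appears in \cite{DMM}, and the growth of weighted neighborhoods in \cite{BR,DMM17}.
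Operators that record whether a vertex was entered from an older or a younger one are used in \cite{HZ}.
Joining two sets through young vertices kept in reserve is done in \cite{DHH,DGLZ}.

\subsection{Organization of the paper}

Section~\ref{sec:def} introduces the weights, a many-to-one lemma and the barrier.
The lower bound is proved in Section~\ref{sec:lower}.
Section~\ref{sec:growth} gives a general criterion for the growth of the informed set, which is applied twice in Section~\ref{sec:proofs} to finish the proofs.
The appendix contains the proofs of three elementary lemmas.

\section{Definitions and many-to-one lemma}\label{sec:def}

\subsection{Some definitions}

\paragraph{Weights.}
Let $0=P_0<P_1<\cdots$ be the points of a Poisson process of rate $1$, and set
\[
r_j\coloneqq\sqrt{P_j/m},\qquad W_v\coloneqq r_{mv},\qquad w_v\coloneqq W_v-W_{v-1},\qquad q_v\coloneqq v^{-1/2}.
\]
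Each vertex $v$ owns $m$ \emph{slots} $(v,1),\dots,(v,m)$.
Given the $P_j$, the slot $(v,i)$ draws an independent uniform point of $(0,r_{m(v-1)+i}]$. It creates an edge from $v$ to the vertex $u$ such that this point lies in $(W_{u-1},W_u]$, and we say that it \emph{points to} $u$.
Bollob\'as and Riordan \cite{BR} proved that the resulting graph on $[n]$ has the law of $G_n$ when $r_1<\dots<r_{mn}$ are the order statistics of independent variables with density $2x$ on $[0,1]$.
Our $r_j$ have this law up to a common random factor, which has no effect on the graph.

The variables $\gamma_v\coloneqq P_{mv}-P_{m(v-1)}$ are independent with law Gamma$(m,1)$. We also set
\[
\alpha\coloneqq\frac{m+1}{4m},\qquad S\coloneqq2\sum_{d\ge m}d^{-3},\qquad\text{so that}\quad\kappa=m(m-1)\alpha S.
\]

\begin{lemma}\label{lem:weights}
Almost surely, the following estimates hold for all $v\ge1$, with random constants.
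\begin{enumerate}
\item $W_v\asymp\sqrt v$, $w_v\asymp\gamma_vq_v$ and $\gamma_v\lesssim\log(v+1)$. The ratios $W_v/\sqrt v$ and $2mw_v/(\gamma_vq_v)$ are $1+O(v^{-1/3})$.
\item $\sum_{u\le v}w_u^2=\alpha\log v+O(1)$ and $\sum_{u\le v}w_uq_u=\frac12\log v+O(1)$.
\item $\sum_{u\ge v}w_u^3\lesssim v^{-1/2}$ and $\sum_{u\le v}q_u^2/w_u\lesssim\sqrt v$.
\end{enumerate}
\end{lemma}

A slot of $v$ points to a given $u<v$ with probability between $w_u/W_v$ and $w_u/W_{v-1}$, hence with probability $w_uq_v(1+O(v^{-1/3}))$. It is a loop with probability at most $w_v/W_v$.

\paragraph{Effective calling rates.}
Let $s\coloneqq n^{-1/2}$ and $\ell_n\coloneqq\lfloor\log^2n\rfloor$. For $u\in[n]$, define
\[
\lambda_u\coloneqq mw_u\sum_{u+\ell_n<z\le n}\frac1{W_z},\qquad
\rho_u\coloneqq F(\lambda_u)^{1/2},\qquad\text{where}\quad F(\lambda)\coloneqq\E\bigl[(m+\mathrm{Poisson}(\lambda))^{-2}\bigr].
\]
The number $\rho_u$ plays the role of $1/\deg(u)$.

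\begin{lemma}\label{lem:rho}
Almost surely, for $n$ large enough and all $u\in[n]$:
\begin{enumerate}
\item $(m+\lambda_u)^{-1}\le\rho_u\le\min(1,1/\lambda_u)$ and $\lambda_u\lesssim w_u/s$. If $u\le n/2$, then $w_u\rho_u\lesssim s$.
\item $w_u+q_u\rho_u\gtrsim\sqrt{sq_u}$ and $\sum_{z\le n}(w_zq_z+q_z^2)\rho_z\lesssim1$.
\item The sums of $q_z^2\rho_z^2$ over $[n]$ and over $(n/\log n,n]$ are both $S+O((\log n)^{-1/2})$.
\end{enumerate}
\end{lemma}

Until the last paragraph of Section~\ref{sec:proofs}, we fix weights that satisfy these two lemmas, and $\P$ denotes the conditional law.
The slots are then independent. Constants may depend on $m$ and on the weights, and $n$ is assumed large.

\paragraph{The barrier.}
To treat both protocols together, we use the following notation.
\[
\begin{array}{l|ccc}
&g(\theta)&\varphi(L)&\varepsilon_n\\\hline
\text{asynchronous}&\theta&\sqrt{L/\kappa}&\log\log n\\
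\text{synchronous}&\log(1+\theta)&\li(\kappa L)/\kappa&\sqrt{\log n}
\end{array}
\]
For $B\in\mathbb R$ and a starting value $L_0$, the barrier is the sequence given by
\begin{equation}\label{eq:barrier}
L_{k+1}=L_k+2g\bigl(\sqrt{\kappa L_k}+B\bigr).
\end{equation}
We stop it at $K\coloneqq\max\{k:L_k\le\log n-20\log\log n\}$.

\begin{lemma}\label{lem:barrier}
For each $B$ there is $L_*$ such that, if $L_*\le L_0\le10\log\log n$, then
\[
L_{k+1}\ge L_k+2,\qquad\sqrt{\kappa L_{k+1}}\le\sqrt{\kappa L_k}+2\kappa,\qquad K=\varphi(\log n)+O(\varepsilon_n).
\]
\end{lemma}

\subsection{Many-to-one lemma}

A \emph{path} of length $\ell$ consists of distinct vertices $v_0,\dots,v_\ell$ and slots $e_1,\dots,e_\ell$, where $e_i$ is owned by the larger of $v_{i-1}$ and $v_i$.
An \emph{itinerary} is a path together with times $0<t_1<\dots<t_\ell$, which are integers in the synchronous case.
It is \emph{open} if each $e_i$ joins $v_{i-1}$ to $v_i$ and is called at time $t_i$ by one of these two vertices.
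Thus $T_n(u,v)\le t$ if and only if some open itinerary from $u$ to $v$ has all its times in $(0,t]$.

For a set $D$ of increasing time sequences, let $|D|$ be its Lebesgue measure in the asynchronous case and its cardinality in the synchronous case.
For $u<v$, set
\[
\pi(u,v)=\pi(v,u)\coloneqq\frac{w_u}{W_{v-1}}(\rho_u+\rho_v).
\]

\begin{lemma}[Many-to-one]\label{lem:mto}
Fix a path of length $\ell\le\ell_n$. The expected number of open itineraries along it with times in $D$ is at most $|D|\prod_{i=1}^\ell\pi(v_{i-1},v_i)$.
\end{lemma}

\begin{proof}
Condition on $G_n$ and suppose that the path is present.
In the asynchronous case, the edges $e_i$ are called according to independent Poisson processes with rates $c_i=1/\deg(v_{i-1})+1/\deg(v_i)$.
In the synchronous case, $e_i$ is called in a given round with probability at most $c_i$, and the rounds are independent.
In both cases the conditional expectation is at most $|D|\prod_ic_i$.

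Now condition only on the presence of the path.
Let $X_u$ count the slots outside the path that are owned by vertices larger than $u$ and point to $u$. Then $\deg(u)\ge m+X_u$.
The $X_u$ are occupation numbers of independently thrown balls, so they are negatively associated \cite{DR}. In particular $\E\prod_uf_u(X_u)\le\prod_u\E f_u(X_u)$ for non-negative non-increasing functions $f_u$.

Each $X_u$ is a sum of independent Bernoulli variables. Its mean is at least $\lambda_u$, because the path uses at most $\ell_n$ slots and $1/W_z$ decreases.
Such a sum is smaller in the convex order than the Poisson variable with the same mean, so $\E[(m+X_u)^{-2}]\le\rho_u^2$, and hence $\E[(m+X_u)^{-1}]\le\rho_u$.
When $\prod_ic_i$ is expanded, each $1/\deg(v_i)$ appears with exponent at most $2$. Its conditional expectation is therefore at most $\prod_i(\rho_{v_{i-1}}+\rho_{v_i})$.
It remains to multiply by the probability that the path is present.
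\end{proof}

\section{Lower bound for the spreading time}\label{sec:lower}

The aim of this section is the following bound.

\begin{proposition}\label{prop:lower}
There is an integer $K=\varphi(\log n)+O(\varepsilon_n)$ such that $T_n(o,o')>2K$ w.h.p.
\end{proposition}

\subsection{Strategy}

Let $V(L)\coloneqq[ne^{-L},n]$. We count the itineraries that stay in $V(L_k)$ up to time $k$, for each $k$.
A path can leave a vertex through $d=m$ of its slots, unless it entered through one of them, in which case $d=m-1$.
So the count is governed by the following operator, acting on functions on $V(L)\times\{m-1,m\}$:
\[
\cK_L\psi(v,d)\coloneqq d\sum_{u\in V(L),\,u<v}\pi(u,v)\psi(u,m)+m\sum_{v<u\le n}\pi(u,v)\psi(u,m-1).
\]
We tilt by an approximate eigenfunction of $\cK_L$, which changes as the barrier moves. With $\theta=\sqrt{\kappa L}$ and $\beta=\theta/(mS)$, it is
\[
\psi_L(v,d)\coloneqq w_v+\frac{d}{m-1}\,\beta q_v\rho_v+As,
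\]
where $A\ge1$ is a constant. The first term is the value of $v$ as a hub, and the second is its value as a link between hubs. The third absorbs the calls made by the older endpoint of an edge.

\subsection{First moment estimate}

\begin{lemma}\label{lem:operator}
There are constants $A$ and $B_0$ such that $\cK_L\psi_L\le(\sqrt{\kappa L}+B_0)\psi_L$ whenever $10\log\log n\le L\le\log n-20\log\log n$.
\end{lemma}

\begin{proof}
We have $1\le\beta\lesssim\sqrt{\log n}$. For $u<v$ in $V(L)$, replacing $1/W_{v-1}$ by $q_v$ in $\pi(u,v)$ costs a factor $1+O((\log n)^{-2})$, which only affects $B_0$.
After this replacement, $\cK_L\psi_L(v,d)$ is a sum of four terms, according to the direction of the step and to the factor $\rho_u$ or $\rho_v$.
We bound them with Lemmas~\ref{lem:weights} and~\ref{lem:rho}. The constants below do not depend on $A$.

The two terms in which the younger endpoint makes the call satisfy
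\begin{align}
dq_v\rho_v\sum_{u\in V(L),\,u<v}w_u\psi_L(u,m)&\le dq_v\rho_v\bigl(\alpha L+C(\beta+A)\bigr),\label{eq:t1}\\
mw_v\sum_{u>v}q_u\rho_u\psi_L(u,m-1)&\le w_v(mS\beta+CA).\label{eq:t2}
\end{align}
For the third term we claim that
\begin{equation}\label{eq:t3}
dq_v\sum_{u<v}w_u\rho_u\psi_L(u,m)\le C(\beta+A)s.
\end{equation}
Indeed, for the indices $u\le n/2$ we use $w_u\rho_u\lesssim s$ and $\sum_{u<v}\psi_L(u,m)\lesssim(\beta+A)\sqrt v$.
Indices $u>n/2$ occur only if $q_v\lesssim s$, and $\sum_{n/2<u\le n}w_u\psi_L(u,m)\lesssim\beta+A$.

For the fourth term we claim that
\begin{equation}\label{eq:t4}
mw_v\rho_v\sum_{u>v}q_u\psi_L(u,m-1)\le C(\beta+A)s+CA(w_v+q_v\rho_v).
\end{equation}
If $v\le n/2$, the left side is at most $Cs(\log(n/v)+\beta+A)$, and $s\log(n/v)\lesssim\sqrt{sq_v}\lesssim w_v+q_v\rho_v$.
If $v>n/2$, the parts $w_u$ and $As$ of $\psi_L$ contribute $O(Aw_v)$. The remaining part contributes at most a constant times
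\[
\beta w_v\rho_v\sum_{v<u\le n}q_u^2\lesssim\beta s\lambda_v\rho_v+\beta w_v\ell_n/n\lesssim\beta s+w_v .
\]

By the choice of $\beta$, we have $mS\beta=\theta$ and $\alpha L=\theta\beta/(m-1)$. Adding \eqref{eq:t1}--\eqref{eq:t4} therefore gives at most
\[
\theta\Bigl(w_v+\frac d{m-1}\beta q_v\rho_v\Bigr)+C\beta s+CA\,\psi_L(v,d).
\]
We choose $A\ge C/(mS)$, so that $C\beta s\le\theta As$.
\end{proof}

We now fix the barrier \eqref{eq:barrier} with $B=B_0+2\kappa$ and $L_0=10\log\log n$, and we write $\psi_k$ and $\beta_k$ for the quantities associated with $L_k$.
An itinerary with times in $(0,K]$ is \emph{confined} if $v_0\in V(L_0)$ and $v_i\in V(L_{\lceil t_i\rceil})$ for all $i\ge1$.

Let $Q_k\coloneqq\exp(\cK_{L_k})$ in the asynchronous case and $Q_k\coloneqq\mathrm{Id}+\cK_{L_k}$ in the synchronous case, and set
\[
\Phi_k\coloneqq\frac1n\sum_{v\in V(L_0)}(Q_1\cdots Q_k\psi_k)(v,m).
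\]
The set of $i$ increasing times in $(k-1,k]$ has measure $1/i!$ in the first case and $\mathbf 1_{i\le1}$ in the second.
Hence $\Phi_k$ dominates the following quantity: the total of the weights $|D|\prod\pi$ of Lemma~\ref{lem:mto} over confined itineraries from $o$ with times in $(0,k]$, each multiplied by the value of $\psi_k$ at its end, and averaged over $o$.

\begin{lemma}\label{lem:Phi}
For $k\le K$, we have $\Phi_k\lesssim s\sqrt{\log n}\,e^{(L_k-L_0)/2}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:operator} and~\ref{lem:barrier},
\[
Q_k\psi_k\le e^{g(\sqrt{\kappa L_{k-1}}+B)}\psi_k\le e^{(L_k-L_{k-1})/2}\frac{\beta_k}{\beta_{k-1}}\psi_{k-1}.
\]
We iterate, and use $\frac1n\sum_v\psi_0(v,m)\lesssim\beta_0s$ and $\beta_k\lesssim\sqrt{\log n}$.
\end{proof}

\subsection{Crossing the barrier and meeting in the middle}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $y_u\coloneqq w_u+q_u\rho_u+s$. Then $y_u\le\psi_k(u,d)$ and $\sum_{u\le x}y_u\lesssim\sqrt x$ for $x\le n$. Moreover,
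\begin{equation}\label{eq:rankone}
\pi(u,v)\lesssim y_uy_v .
\end{equation}
To see this, let $u<v$. Clearly $w_uq_v\rho_v\le y_uy_v$. If $u\le n/2$, then $w_u\rho_uq_v\lesssim\sqrt{sq_u}\sqrt{sq_v}\lesssim y_uy_v$. If $u>n/2$, then $w_u\rho_uq_v\lesssim w_us\le y_uy_v$.

\medskip\noindent\emph{Long itineraries.}
W.h.p., no open itinerary with times in $(0,2K]$ has length $\ell_n$ or more.
In the synchronous case this holds because $2K<\ell_n$.
In the asynchronous case, each edge is called at rate at most $1$, and a slot joins $u$ to $v$ with probability at most $C(w_u+q_u)(w_v+q_v)$.
Since $\sum_{u\le n}(w_u+q_u)^2\lesssim\log n$, the expected number of open itineraries of length $\ell_n$ is at most $n(CK\log n)^{\ell_n}/\ell_n!$. This tends to $0$ because $K\lesssim\sqrt{\log n}$.
From now on we consider only lengths at most $\ell_n$.

\medskip\noindent\emph{Crossing the barrier.}
W.h.p.\ $o\in V(L_0)$. If an open itinerary from $o$ with times in $(0,K]$ is then not confined, we cut it after its first offending step.
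This step takes place in $(k-1,k]$ for some $k\le K$, and it leads to a vertex $u<ne^{-L_k}$.
By Lemma~\ref{lem:mto}, \eqref{eq:rankone} and Lemma~\ref{lem:Phi}, the expected number of such cut itineraries is at most
\[
C\sum_{k\le K}\Phi_k\sqrt{ne^{-L_k}}\lesssim K\sqrt{\log n}\,e^{-L_0/2}\longrightarrow0 .
\]
So w.h.p.\ all open itineraries from $o$ with times in $(0,K]$ are confined.
The bound of Lemma~\ref{lem:mto} is invariant under reversal of the path and of time. Hence w.h.p.\ all open itineraries that end at $o'$ and have times in $(K,2K]$ are confined when read backwards from the end of that period.

\medskip\noindent\emph{Meeting in the middle.}
Suppose that these events hold, that $o\ne o'$, and that $T_n(o,o')\le2K$.
An open itinerary from $o$ to $o'$ has a step such that all earlier times are at most $K$ and all later times exceed $K$.
It thus consists of a confined itinerary from $o$, one step, and a reversed confined itinerary from $o'$.
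We apply Lemma~\ref{lem:mto} to the whole path and \eqref{eq:rankone} to the middle step. The expected number of such itineraries is at most
\[
CK\Phi_K^2\lesssim K\log n\cdot\frac{e^{L_K}}n\le(\log n)^{-18}.
\]
Lemma~\ref{lem:barrier} gives the value of $K$.
\end{proof}

\begin{remark}\label{rem:memory}
Consider any synchronous protocol in which, given the graph and the past, each vertex $v$ chooses each of its half-edges with probability at most $a/\deg(v)$, for some constant $a$.
Avoiding the last $M$ choices whenever possible is an example, with $a=M+1$.
Lemma~\ref{lem:mto} then holds with $a\pi$ in place of $\pi$, and the proof above applies with $g(\theta)=\log(1+a\theta)$.
The barrier satisfies $L_{k+1}-L_k=\log L_k+O(1)$, so $K\sim\log n/\log\log n$.
Such a protocol therefore also needs $(2-o(1))\log n/\log\log n$ rounds.
\end{remark}

\section{Growth of the informed set}\label{sec:growth}

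\subsection{Strategy}

For the upper bound, we work in rounds.
In the asynchronous case, we cut time into rounds of length $\delta\le1$, keep only the first call of each vertex in each round, and let it carry only what was known before the round. This can only slow the rumor down.
In both protocols, each vertex then makes a call in each round independently with probability $p$, where $p=1-e^{-\delta}$ or $p=1$.

Let $n_1\coloneqq\lfloor n/2\rfloor$ and $n_2\coloneqq\lfloor n/\log n\rfloor$, and fix $n_0\in\{n_1,n_2\}$.
The vertices of $[n_0]$ are \emph{hubs} and those of $(n_0,n]$ are \emph{connectors}. We use only calls made by connectors.
A \emph{hub slot} is a slot of a connector that points to a hub.
Let $\cG(n_0)$ be the $\sigma$-field that records which slots of connectors are hub slots, and the targets of their other slots.
It determines the degree $D_z$ of each connector $z$, and its number $h_z$ of hub slots.
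Given $\cG(n_0)$, the targets of the hub slots are independent, with law
\[
\mu(u)\coloneqq w_u/W_{n_0},\qquad u\le n_0,
\]
and they are independent of the half-edges chosen by the connectors in their calls.

We say that a set $Z$ of connectors is \emph{unexplored} given $\cG\supset\cG(n_0)$ if $Z$ is $\cG$-measurable and, conditionally on $\cG$, its hub slots and its calls in the rounds under consideration still have this joint law.
The capacity of $Z$ to carry the rumor between hubs is measured by
\[
\Gamma(Z)\coloneqq\sum_{z\in Z}\frac{h_z(h_z-1)}{D_z^2}.
\]
Each term of this sum lies in $[0,1]$.

We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}. If $X$ is a function of independent variables and $X^{(i)}$ is any function of all of them but the $i$th, then $\Var X\le\sum_i\E[(X-X^{(i)})^2]$.

\begin{lemma}\label{lem:Gamma}
For deterministic $Z\subset(n_0,n]$, w.h.p.\ $\Gamma(Z)=m(m-1)n_0\sum_{z\in Z}q_z^2\rho_z^2+O(n^{3/4})$.
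\end{lemma}

\begin{proof}
Let $X_z$ count the slots of larger vertices that point to $z$. It is independent of $h_z$, and $D_z=m+X_z$ unless $z$ has a loop, which has probability $O(n^{-1/2})$.
The variable $X_z$ is a sum of independent Bernoulli variables, with mean $\lambda_z+O(n^{-1/2})$, and the squares of their parameters sum to $O(n^{-1/2})$.
Le Cam's inequality bounds the total variation distance to the Poisson law by this last sum. Since $F$ is $1$-Lipschitz, $\E[(m+X_z)^{-2}]=\rho_z^2+O(n^{-1/2})$.
Also $\E[h_z(h_z-1)]=m(m-1)n_0q_z^2+O(n^{-1/4})$. This gives the stated estimate for $\E\Gamma(Z)$.
Changing one slot affects at most three terms of $\Gamma(Z)$, so $\Var\Gamma(Z)\lesssim n$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $Z$ be unexplored given $\cG$, and let $I,I'$ be $\cG$-measurable sets of hubs.
With conditional probability at least $1-\exp(-p^2\Gamma(Z)\mu(I)\mu(I'))$, some $z\in Z$ calls a hub of $I$ in a given round and a hub of $I'$ in the next one.
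\end{lemma}

\begin{proof}
The two calls of $z$ use two different hub slots with probability $p^2h_z(h_z-1)/D_z^2$. These slots then point to $I$ and $I'$ with probability $\mu(I)\mu(I')$. Different connectors behave independently.
\end{proof}

\subsection{Moments calculation}

In the rest of this section, $Z$ is unexplored given $\cG$ and we condition on $\cG$.
We assume that $\Gamma\coloneqq\Gamma(Z)\asymp n_0$, and constants may depend on those implicit in this assumption.
We discard the connectors with $h_z\le1$, which does not change $\Gamma$.
We fix a target $\mu_*>0$ such that
\[
N_*\coloneqq n\mu_*\log n\le n_0/\log^2n .
\]
For $0\le L\le\log n_0$, let $U(L)\coloneqq[n_0e^{-L},n_0]$. A pair $(L,\theta)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
N_*\max_{u\in U(L)}\mu(u)\le\frac1{\log^2n},\qquad\theta\ge5,\qquad\theta^2\le\Gamma\sum_{u\in U(L)}\mu(u)^2 .
\end{equation}
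By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:mumom}
\Gamma\sum_{u\in U(L)}\mu(u)^2\lesssim1+L,\qquad\Gamma^2\sum_{u\in U(L)}\mu(u)^3\lesssim e^{L/2}.
\end{equation}

\paragraph{The exploration.}
We maintain a set $I$ of informed hubs. Each connector of $Z$ is \emph{fresh}, \emph{waiting}, \emph{armed} or \emph{spent}.
To \emph{add} a set $J$ of hubs to $I$, we inspect the hub slots of each fresh connector in order, asking only whether they point to $J$, until the answer is positive.
If this happens, the connector becomes waiting, and the slot found is its \emph{entry}.
Initially all connectors are fresh and $I$ is empty, and we add one informed hub $u_0$.
A round with window $U(L)$ consists of two stages.
\begin{enumerate}
\item Each armed connector that calls along a hub slot other than its entry reveals the target of this slot and becomes spent. Each waiting connector that calls along its entry becomes armed.
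\item We add to $I$ the set $J$ of targets just revealed that lie in $U(L)\setminus I$.
\end{enumerate}
The hubs of $I$ and the armed connectors do know the rumor.

Given the history, the hub slots of fresh connectors and the non-entry hub slots of waiting and armed connectors are independent. Each has law $\mu$ conditioned to avoid some subset of $I$.
As long as $\mu(I)\le1/2$, such a slot therefore points to a given $u\notin I$ with probability between $\mu(u)$ and $2\mu(u)$.

Let $N$ be the number of connectors that are not fresh, and set
\[
X\coloneqq\sum_{z\text{ waiting}}\frac{h_z-1}{D_z^2},\qquad Y\coloneqq\sum_{z\text{ armed}}\frac{h_z-1}{D_z}.
\]
We call the state \emph{sparse} if $\mu(I)<\mu_*$ and $N<N_*$.

\begin{lemma}\label{lem:step}
Let $(L,\theta)$ be admissible. Run one round with window $U(L)$ from a sparse state, and let $M$ and $M'$ be the values of $X+\theta Y$ before and after it. Given the history,
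\[
\E M'\ge\bigl(1+p(\theta-2)\bigr)M,\qquad\Var M'\lesssim pe^{L/2}M .
\]
\end{lemma}

\begin{proof}
Write $U=U(L)$ and $\bar\mu=\max_U\mu$. Note that $Y\le N_*$ and $\mu(J)\le N_*\bar\mu\le(\log n)^{-2}$.

\medskip\noindent\emph{First moment.}
In the first stage, a waiting connector changes status with probability $p/D_z$, and an armed one with probability $p(h_z-1)/D_z\le p$.
After this stage, the mean of $X$ is thus at least $(1-p)X$, and the mean of $Y$ is at least $(1-p)Y+pX$.

Let $\Delta$ be the increase of $X$ in the second stage. Given the first stage, a fresh connector becomes waiting with probability at least $h_z\mu(J)(1-m\mu(J))$, so
\[
\E[\Delta\mid\text{first stage}]\ge(\Gamma-N_*)\bigl(1-m(\log n)^{-2}\bigr)\mu(J).
\]
A hub $u\in U\setminus I$ belongs to $J$ with probability at least $1-e^{-pY\mu(u)}\ge pY\mu(u)(1-(\log n)^{-2})$. Hence
\[
\E\mu(J)\ge pY\bigl(1-(\log n)^{-2}\bigr)\Bigl(\sum_{u\in U}\mu(u)^2-\bar\mu\mu_*\Bigr).
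\]
We have $\Gamma\bar\mu\mu_*\lesssim(\log n)^{-3}$ and $N_*\lesssim\Gamma(\log n)^{-2}$. Together with \eqref{eq:adm} and \eqref{eq:mumom}, this yields $\E\Delta\ge pY(\theta^2-1)$ for large $n$. Therefore
\[
\E M'\ge(1-p)M+p\theta X+p(\theta^2-1)Y=(1-p+p\theta)M-pY\ge(1+p(\theta-2))M .
\]

\noindent\emph{Second moment.}
Given the first stage, $\Delta$ is a sum of independent variables with values in $[0,1]$. Its conditional variance is at most its conditional mean, hence at most $2\Gamma\mu(J)$.
The expectation of this bound is at most $4pY\Gamma\sum_U\mu(u)^2\lesssim pY(1+L)$.

Next, $\E[M'\mid\text{first stage}]$ is a function of the independent actions of the waiting and armed connectors. We apply the Efron--Stein inequality, comparing each action with no action.
A waiting connector acts with probability $p/D_z$ and then changes the function by at most $\theta(h_z-1)/D_z$. The waiting connectors thus contribute at most $p\theta^2X$.
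An armed connector acts with probability $p(h_z-1)/D_z$. If it reveals $u$, it changes the function by at most $\theta+2\Gamma\mu(u)\mathbf 1_{u\in U\setminus I}$.
The armed connectors thus contribute at most $CpY(\theta^2+\Gamma^2\sum_U\mu(u)^3)$.
We conclude with \eqref{eq:mumom}, $\theta^2\lesssim1+L$ and $X+Y\le M$.
\end{proof}

\subsection{General criterion for the growth}

\begin{proposition}\label{prop:growth}
Let $(L^{(j)},\theta^{(j)})_{0\le j<j_*}$ be admissible pairs, with $\theta^{(j)}$ non-decreasing, and let $u_0$ be a $\cG$-measurable hub. Set
\[
\Lambda_j\coloneqq\prod_{i<j}\bigl(1+p(\theta^{(i)}-3)\bigr),\qquad x\coloneqq\Gamma\mu(u_0)/4,
\]
and assume that $x\Lambda_{j_*}\ge N_*\log n$. Explore from $u_0$ for $j_*$ rounds, with the windows $U(L^{(j)})$. Then the final set $I$ satisfies
\[
\P\bigl(\mu(I)<\mu_*\mid\cG\bigr)\lesssim\frac1{\log n}+\frac1x\Bigl(1+\sum_{j<j_*}\frac{e^{L^{(j)}/2}}{p\Lambda_j}\Bigr).
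\]
\end{proposition}

\begin{proof}
We may assume that $\mu(u_0)<\mu_*$.
Each time a set $J$ is added and $\mu(I)$ stays below $\mu_*$, the conditional mean increase of $N$ is at most $2mn\mu(J)$.
By Markov's inequality, the probability that $N\ge N_*$ and $\mu(I)<\mu_*$ at the end is at most $2mn\mu_*/N_*=2m/\log n$.
It remains to bound the probability that the state stays sparse throughout.

Let $M_j$ be the value of $X+\theta^{(j)}Y$ after $j$ rounds, with $\theta^{(j_*)}\coloneqq\theta^{(j_*-1)}$.
The variable $M_0$ is a sum of independent variables in $[0,1]$, with mean between $2x$ and $4x$. Hence $\P(M_0<x)\le4/x$.
If the state after $j$ rounds is sparse and $M_j\ge x\Lambda_j$, then Lemma~\ref{lem:step}, the monotonicity of $\theta^{(j)}$ and Chebyshev's inequality show that $M_{j+1}<x\Lambda_{j+1}$ has conditional probability at most
\[
\frac{Cpe^{L^{(j)}/2}M_j}{(pM_j)^2}\le\frac{Ce^{L^{(j)}/2}}{px\Lambda_j}.
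\]
If none of these failures occurs and the state stays sparse, then $M_{j_*}\ge N_*\log n$.
This is impossible, since in a sparse state $M_{j_*}\le\theta^{(j_*)}N_*\lesssim N_*\sqrt{\log n}$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Strategy}

We apply Proposition~\ref{prop:growth} twice.
With $n_0=n_1$ and a fixed window, it brings the rumor to a heavy hub in time $O(\log\log n)$.
With $n_0=n_2$ and windows that follow the barrier, it gives growth at the optimal rate.
We do this forwards from $o$ and backwards from $o'$, and then join the two sets.
The two joining steps use the reserved connectors
\[
R\coloneqq(n-2n_2,n-n_2],\qquad R'\coloneqq(n-n_2,n],
\]
and the explorations use $Z_i\coloneqq(n_i,n-2n_2]$.
We write $\Gamma_i$ and $\mu_i$ for the objects defined with $n_0=n_i$. W.h.p.,
\begin{equation}\label{eq:Gammas}
\begin{gathered}
\Gamma_1(Z_1)\asymp n,\qquad\Gamma_1(R)\gtrsim\frac n{\log n},\qquad\Gamma_2(R')\gtrsim\frac n{\log^2n},\\
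\Gamma_2(Z_2)=m(m-1)n_2\bigl(S+O((\log n)^{-1/2})\bigr).
\end{gathered}
\end{equation}
This follows from Lemma~\ref{lem:Gamma}.
For the first three estimates, the average of $\lambda_z$ over each of $Z_1$, $R$ and $R'$ is bounded, so the average of $\rho_z^2\ge(m+\lambda_z)^{-2}$ is bounded below by Jensen's inequality.
For the last one we use Lemma~\ref{lem:rho}(iii), noting that $R\cup R'$ contributes $O(1/\log n)$ to the sum there.

\subsection{Reaching a heavy hub}

Let $\cH\coloneqq\{u\le n_2:w_u\ge s\log^6n\}$.
The vertices up to $n/\log^{14}n$ have total weight $(1+o(1))\sqrt n/\log^7n$, and those outside $\cH$ carry at most $\sqrt n/\log^8n$ of it. So $\mu_1(\cH)\gtrsim(\log n)^{-7}$.

\begin{lemma}\label{lem:start}
There is an integer $t_0=O(\log\log n)$ such that w.h.p.\ an open itinerary leads from $o$ to $\cH$ by time $t_0$, using only calls made by vertices of $(n_2,n]$, and only edges inside $(n_2,n]$ or slots of $R$.
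\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and $a\ge1$. Let $v_0=o$, and let $v_{i+1}$ be the target of the slot $(v_i,1)$.
Since $W_v\sim\sqrt v$, for fixed $j$ the vector $(v_i/n)_{i\le j}$ converges in law to $(\xi_0\xi_1^2\cdots\xi_i^2)_{i\le j}$, where the $\xi_i$ are independent and uniform on $[0,1]$.
Given $v_{j-1}$, the probability that $w_{v_j}<as$ is at most $Ca\sqrt{v_{j-1}/n}$.
We can therefore choose $j$, and then $\eta>0$, so that for large $n$, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:chain}
n-2n_2\ge v_0>\dots>v_j\ge\eta n,\qquad v_j\le n_1,\qquad w_{v_j}\ge as .
\end{equation}

Given $v_0,\dots,v_j$, the mean degree of $v_i$ is at most $C(1+w_{v_i}/s)$.
On the event \eqref{eq:chain}, the expectation of $w_{v_i}/s$ is bounded in $n$, because $\sum_uw_u\lesssim\sqrt n$ and $\sum_{\eta n\le u\le n}w_u^2$ is bounded.
So these degrees are tight, and so is the time needed for $v_0,\dots,v_{j-1}$ to call along their first slots in this order.
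Outside an event of probability $\epsilon+o(1)$, \eqref{eq:chain} holds and $v_j$ is informed in this way by time $\lceil\log\log n\rceil$.

From that time on, we use rounds of length $1$, so that $p\ge1/2$. We apply Proposition~\ref{prop:growth} with
\[
n_0=n_1,\qquad Z=Z_1\setminus\{v_0,\dots,v_j\},\qquad u_0=v_j,\qquad\mu_*=\frac{\log^9n}n,\qquad j_*=\lceil20\log\log n\rceil,
\]
where $\cG$ is generated by $\cG(n_1)$ and $v_0,\dots,v_j$.
By \eqref{eq:Gammas} and Lemma~\ref{lem:weights}, $(L,5)$ is admissible for a large constant $L$, which does not depend on $a$ or $\epsilon$. We use this pair in every round.
Then $\Lambda_i\ge2^i$ and $x\gtrsim a$. So, outside an event of probability $C/a+o(1)$, we obtain a set $I\subset(n_2,n_1]$ of informed hubs with $\mu_1(I)\ge\mu_*$.

The set $R$ is still unexplored, and $\Gamma_1(R)\mu_1(I)\mu_1(\cH)\gtrsim\log n$.
By Lemma~\ref{lem:link}, a vertex of $\cH$ is informed w.h.p.\ two rounds later.
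The total time does not depend on $\epsilon$ or $a$, so we may let $\epsilon\to0$ and $a\to\infty$.
\end{proof}

\subsection{Following the barrier}

Let $\cI(t)$ be the set of vertices of $[n_2]$ reached from $o$ by time $t$ along open itineraries that use only calls made by vertices of $(n_2,n]$, and no slot of $R'$ pointing to $[n_2]$.

\begin{lemma}\label{lem:main}
There is an integer $t_1=\varphi(\log n)+O(\varepsilon_n)$ such that w.h.p.\ $\mu_2(\cI(t_1))\ge s\log^2n$.
\end{lemma}

\begin{proof}
Take $n_0=n_2$. Let $\cG$ be generated by $\cG(n_2)$, the vertex $o$, the slots of $R$, and the calls of the connectors up to time $t_0$.
The smallest vertex $u_0\in\cH$ reached as in Lemma~\ref{lem:start} is $\cG$-measurable, and $Z=Z_2$ is unexplored after time $t_0$.
Set $\mu_*=s\log^2n$, so that $N_*=\sqrt n\log^3n$. Note that $x\gtrsim\sqrt{n_2}\,w_{u_0}\gtrsim\log^5n$.

Let $1\le L\le\log n-20\log\log n$. By Lemma~\ref{lem:weights}, $\mu_2(u)\lesssim s(\log n)^{-7}$ on $U(L)$, so the first condition of \eqref{eq:adm} holds.
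By \eqref{eq:Gammas} and Lemma~\ref{lem:weights}(ii),
\[
\Gamma_2(Z_2)\sum_{u\in U(L)}\mu_2(u)^2\ge\kappa L\bigl(1-C(\log n)^{-1/2}\bigr)-C\ge\kappa L-C\sqrt L .
\]
Hence there is a constant $B_1$ such that $(L,\theta)$ with $\theta=\sqrt{\kappa L}-B_1$ is admissible, as soon as $L$ exceeds some constant.

In the asynchronous case we take $\delta=1/\lceil\log n\rceil$. Using this pair during one unit of time then multiplies $\Lambda$ by
\[
(1+p(\theta-3))^{1/\delta}\ge\exp\bigl(\theta-3-C\delta\theta^2\bigr)\ge e^{\theta-C}.
\]
In the synchronous case it multiplies $\Lambda$ by $1+(\theta-3)$.
In both cases the factor is at least $\exp(g(\sqrt{\kappa L}+B))$, for a suitable negative constant $B$.

Consider the barrier \eqref{eq:barrier} with this $B$ and a large constant $L_0$.
For $0\le k\le K+\lceil10\log\log n\rceil$, we use the window $U(L_{\min(k,K)})$ during the time interval $(t_0+k,t_0+k+1]$.
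For $k\le K+1$, the value of $\Lambda$ at time $t_0+k$ is at least $e^{(L_k-L_0)/2}$. Afterwards it gains at least a factor $e$ per unit of time.
Since $L_{K+1}>\log n-20\log\log n$, its final value is at least $e^{-L_0/2}\sqrt n$. Thus $x\Lambda_{j_*}\ge N_*\log n$.

In every round we have $e^{L^{(j)}/2}\le e^{L_0/2}\Lambda_j$. There are $O(\log^2n)$ rounds, and $1/p\lesssim\log n$.
So the bound of Proposition~\ref{prop:growth} is $O(1/\log n)$.
We take $t_1=t_0+K+\lceil10\log\log n\rceil+1$ and apply Lemma~\ref{lem:barrier}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:async} and~\ref{thm:sync}]
\emph{Upper bounds.}
Let $\cI=\cI(t_1)$. Define $\cI'$ in the same way from $o'$, reading the calls of the period $(t_1+2,2t_1+2]$ backwards.
The law of the calls is invariant under time reversal, so Lemma~\ref{lem:main} also applies to $\cI'$.
If a hub of $\cI'$ knows the rumor at time $t_1+2$, then $o'$ knows it at time $2t_1+2$.

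The sets $\cI$ and $\cI'$ are determined by $o$, $o'$, $\cG(n_2)$, the hub slots of the connectors outside $R'$, and the calls of the connectors outside $(t_1,t_1+2]$.
Given this information, $R'$ is unexplored for the two rounds of length $1$ in the middle. W.h.p.\ $\Gamma_2(R')\mu_2(\cI)\mu_2(\cI')\gtrsim\log^2n$.
Lemma~\ref{lem:link} then gives $T_n(o,o')\le2t_1+2$ w.h.p.

For a rumor started at vertex $1$, we drop the first period and replace $\cI$ by $\{1\}$.
As $\mu_2(1)\gtrsim s\sqrt{\log n}$, the product above is at least of order $\sqrt{\log n}$. Hence $T_n(1,o')\le t_1+2$ w.h.p.

\medskip\noindent\emph{Lower bounds.}
Proposition~\ref{prop:lower} gives $T_n(o,o')>2K$ w.h.p.
By time reversal and the independence of calls in disjoint periods,
\[
\P\bigl(T_n(1,o')\le K\mid G_n\bigr)^2\le\P\bigl(T_n(o,o')\le2K\mid G_n\bigr).
\]
Taking expectations shows that $T_n(1,o')>K$ w.h.p.

\medskip\noindent\emph{Proportion of informed vertices.}
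For $u\in\{o,1\}$, the expected proportion of vertices informed at time $t$ is $\P(T_n(u,o')\le t)$.
By Markov's inequality, $\sigma_n(u,y)$ satisfies w.h.p.\ the bounds just proved for $T_n(u,o')$.

\medskip\noindent\emph{Averaging over the weights.}
Let $\zeta_n$ be the difference between one of the four times and its announced centering, divided by $\varepsilon_n$.
We have shown that, for almost every sequence of weights, the conditional probability $\limsup_n\P(|\zeta_n|>x)$ vanishes for large $x$.
Fatou's lemma and dominated convergence give $\zeta_n=O_\P(1)$ under the unconditional law.
\end{proof}

\appendix

\section{Estimates on the weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Almost surely $W_v^2=P_{mv}/m=v+O(v^{2/3})$, and $\gamma_v\lesssim\log(v+1)$ by the Borel--Cantelli lemma.
Part (i) follows from $w_v=\gamma_v/(m(W_v+W_{v-1}))$.

For $i\in\{1,2\}$, the series $\sum_u(\gamma_u^i-\E\gamma_1^i)/u$ converges almost surely, since its terms are independent and centered with summable variances.
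We have $\E\gamma_1=m$ and $\E\gamma_1^2=m(m+1)$, and the errors coming from (i) are summable. This gives (ii).

Since $m\ge2$, both $\gamma_1^3$ and $1/\gamma_1$ are integrable. By the law of large numbers, $\sum_{u\le v}(\gamma_u^3+1/\gamma_u)\lesssim v$. Summing over dyadic blocks gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
\emph{Part (i).}
The lower bound on $\rho_u$ is Jensen's inequality.
If $X$ is Poisson with mean $\lambda$, then $F(\lambda)\le\E[1/((X+1)(X+2))]\le\lambda^{-2}$, which gives the upper bound.
Finally, the sum defining $\lambda_u$ is $O(\sqrt n)$, and it is of order $\sqrt n$ when $u\le n/2$.

\medskip\noindent\emph{Part (ii).}
If $w_u\le s$, then $\rho_u\gtrsim1$, and $q_u\ge\sqrt{sq_u}$. Otherwise $w_u+q_u\rho_u\gtrsim w_u+sq_u/w_u\ge2\sqrt{sq_u}$.
In the sum, the indices $z>n/2$ contribute $O(1)$. The others contribute at most $Cs\sum_{z\le n}(q_z+q_z^2/w_z)\lesssim1$, by Lemma~\ref{lem:weights}(iii).

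\medskip\noindent\emph{Part (iii).}
The same bound shows that the indices $z\le n/\log n$ contribute $O((\log n)^{-1/2})$.
For $z>n/\log n$, Lemma~\ref{lem:weights}(i) gives $\lambda_z=\gamma_z(\sqrt{n/z}-1)+O(n^{-1/4})$. Since $F$ is $1$-Lipschitz, it suffices to study
\[
\Sigma_n\coloneqq\sum_{n/\log n<z\le n}\frac1zF\bigl(\gamma_z(\sqrt{n/z}-1)\bigr).
\]
Its terms are independent and lie in $[0,1/z]$. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely $\Sigma_n=\E\Sigma_n+O(n^{-1/4})$.

The function $H(x)\coloneqq\E F(\gamma_1(e^{x/2}-1))$ is non-increasing, so $\E\Sigma_n=\int_0^{\log\log n}H(x)\diff x+O(n^{-1/2})$.
Moreover $F(\lambda)\le1/\lambda$ gives $H(x)\lesssim e^{-x/2}$. The integral is therefore $\int_0^\infty H+O((\log n)^{-1/2})$.

It remains to compute $\int_0^\infty H$. With $t=e^{-x/2}$, the variable $m+\mathrm{Poisson}(\gamma_1(e^{x/2}-1))$ is negative binomial, and equals $d\ge m$ with probability $\binom{d-1}{m-1}t^m(1-t)^{d-m}$. Hence
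\[
\int_0^\infty H(x)\diff x=\sum_{d\ge m}\frac2{d^2}\binom{d-1}{m-1}\int_0^1t^{m-1}(1-t)^{d-m}\diff t=\sum_{d\ge m}\frac2{d^3}=S.\qedhere
\]
\end{proof}

\section{Asymptotics of the barrier}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Let $\theta_k=\sqrt{\kappa L_k}$. If $L_*$ is large, then $1\le g(\theta_k+B)\le2\theta_k$ for all $k$.
Since $\theta_{k+1}^2-\theta_k^2=2\kappa g(\theta_k+B)$, the first two claims follow, and $K\le\log n$.

In the asynchronous case, $\theta_{k+1}-\theta_k=\kappa+O(1/\theta_k)$. Thus $\theta_k\gtrsim k+1$. As $\varphi(L_k)=\theta_k/\kappa$, we get
\[
\varphi(L_k)=\varphi(L_0)+k+O(\log(k+2)).
\]
In the synchronous case, $L_{k+1}-L_k=\log(\kappa L_k)+O(L_k^{-1/2})$ and $\varphi'(L)=1/\log(\kappa L)$. Taylor's formula gives $\varphi(L_{k+1})-\varphi(L_k)=1+O(L_k^{-1/2})$. As $L_k\gtrsim k+1$, we get
\[
\varphi(L_k)=\varphi(L_0)+k+O(\sqrt k).
\]
In both cases $\varphi(\log n-20\log\log n)$ lies between $\varphi(L_K)$ and $\varphi(L_{K+1})$.
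It differs from $\varphi(\log n)$ by $O(\log\log n)$, and $\varphi(L_0)=O(\log\log n)$. This proves the estimate of $K$.
\end{proof}

\end{document}
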